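\documentclass{amsart}

\usepackage{a4wide, enumerate, amsmath, amssymb, amsthm, url, hyperref}

\title{On unit-distance realizations of cubic graphs and $(n_3)$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\paragraph}[1]{\vspace{.3cm}\noindent{\bf #1} ---}

\begin{document}

\maketitle

\begin{abstract}
A faithful unit-distance realization of a graph places its vertices at distinct points of the plane so that two vertices are at distance one exactly when they are adjacent. For the incidence graph of a configuration, it yields a drawing of the configuration with points and congruent circles. Unit-distance realizations of cubic graphs without short cycles have so far been found for individual graphs and special families. In this paper, we prove that every graph of maximum degree at most three and girth at least five has a faithful realization. In particular, every combinatorial $(n_3)$ configuration can be realized by points and unit circles, with no missing and no additional incidence.
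\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A \defn{realization} of a finite simple graph is a map from its vertices to the Euclidean plane which sends adjacent vertices to points at distance one. Every $3$-colorable graph has a realization on the corners of an equilateral triangle, so one asks for one of two further properties:
\begin{enumerate}[(i)]
\item A realization is \defn{injective} if no two vertices \defn{coincide}, that is, are sent to the same point. A graph with such a realization is a \defn{unit-distance graph}.
\item A realization is \defn{faithful} if it is injective and no two non-adjacent vertices are at distance one.
\end{enumerate}
No condition is imposed on the segments representing the edges. These notions are closely related to configurations. A \defn{combinatorial $(n_3)$ configuration} consists of $n$ points and $n$ blocks whose incidence graph, called its \defn{Levi graph}, is cubic and has girth at least six. If we draw a unit circle around each block in a faithful realization of the Levi graph, we obtain $n$ points and $n$ congruent circles with exactly the prescribed incidences. This is an \defn{isometric point-circle configuration} in the sense of G.~G\'evay and T.~Pisanski~\cite{GevayPisanski}. With straight lines instead of circles, a classical theorem of E.~Steinitz realizes all incidences but one of a connected $(n_3)$ configuration, but the last incidence may fail and unwanted ones may be forced~\cite[Section~2.6]{Grunbaum}.

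The problem of describing unit-distance graphs was raised in 1972 by V.~Chv\'atal~\cite[Problem~21]{Chvatal}, who suspected that the Levi graphs of finite projective planes are not among them. It is solved for graphs with at most nine vertices~\cite{GlobusParshall}. For cubic graphs of girth at least five, the results we know concern particular graphs or families. The Petersen graph appears in~\cite{ErdosHararyTutte}. The Levi graph of the Fano plane, or Heawood graph, was realized up to one edge in~\cite{Harris}, and then completely by computer~\cite{Gerbracht}, contrary to V.~Chv\'atal's suspicion. Injective realizations are known for all generalized Petersen graphs and $I$-graphs~\cite{ZitnikHorvatPisanski} and for the Gray graph~\cite{BermanGevayPisanski}, and a faithful realization of the M\"obius--Kantor graph was recently found in~\cite{BasicGevayPisanski}. The closest general statement is due to N.~Alon and A.~Kupavskii~\cite[Theorem~1.1]{AlonKupavskii}. It gives faithful realizations in the plane for bipartite graphs of girth at least six whose degrees on one side are at most two, but it needs a third dimension for $(n_3)$ configurations.

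This paper settles the question for all these graphs at once: \emph{every subcubic graph of girth at least five has a faithful realization}. Here \defn{subcubic} means of maximum degree at most three. The bound on the girth is optimal since $K_{2,3}$ has no injective realization. The proof uses no computation. In Section~\ref{sec:generic}, we show that a sufficiently generic injective realization has no unwanted unit distance. In Section~\ref{sec:subcubic}, we construct very degenerate real realizations which can be perturbed into generic ones. This covers all connected graphs except the $3$-connected cubic ones, which are treated in Section~\ref{sec:cubic}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Generic realizations}
\label{sec:generic}

For a graph $H$ with vertex set $V$ and edge set $E$, we write $\delta(H) := 2|V|-|E|$ and, when $H$ is connected, $\beta(H) := |E|-|V|+1$. We identify a set of vertices with the subgraph it induces. Once a realization is given, we denote a vertex and its point by the same letter, and $\tau(S)$ is the transcendence degree over $\Q$ of the coordinates of the vertices in~$S$. We expect $\tau(H) = \delta(H)$ for a generic realization.

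\paragraph{Construction sequences}
A \defn{construction sequence} of $H$ is an ordering of its vertices in which each vertex has at most two earlier neighbors, called its \defn{parents}. A vertex with zero, one, or two parents is respectively a \defn{source}, a \defn{crank}, or a \defn{joint}. Such an ordering exists iff $H$ has no subgraph of minimum degree at least three. This standard tool is described for points and lines in~\cite{BokowskiPilaud}, and is applied to the Heawood graph in~\cite{Harris, Gerbracht}.

In any realization and any ordering, a vertex adds at most $2$ to the transcendence degree of the earlier vertices. It adds at most $1$ if it has an earlier neighbor, and nothing if it has two earlier neighbors which do not coincide. Summing these contributions gives the following three bounds. For~(ii), apply~(i) to a connected spanning subgraph with $\beta = \min(\beta(H),2)$. For~(iii), note that exactly $2|R|+1-\beta(R)$ edges meet $R$, and that only the last vertex of $R$ has three earlier neighbors.

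\begin{result}
\label{res:count}
Consider a realization of a graph $H$.
\begin{enumerate}[(i)]
\item If $H$ has a construction sequence in which no joint has coinciding parents, then $\tau(H) \le \delta(H)$.
\item If $H$ is connected and the realization is injective, then $\tau(H) \le |V|+1-\min(\beta(H),2)$.
\item Let $R$ be a connected set of vertices of degree three. Order the vertices of $H$ so that $R$ comes last and each vertex of $R$ but the last one has a later neighbor. Call a vertex of $R$ \defn{defective} if it has at least two earlier neighbors and they all coincide. If there are $d$ defective vertices, then $\tau(H) \le \tau(H-R)+\beta(R)+d$.
\end{enumerate}
\end{result}

The last vertex in~(iii) can be prescribed: explore $R$ from this vertex and reverse the order.

\paragraph{Subdivisions of $K_4$}
Our main step is to improve Result~\ref{res:count}\,(iii) in one case. Consider an injective realization of a graph $N$, and a set $R$ of vertices of degree three which induces a subdivision of~$K_4$. Assume that the edges meeting $R$ form a graph of girth at least five. We suppose that $\tau(N) \ge \tau(N-R)+3$ and derive a contradiction. The idea is to stretch two consecutive edges to a segment of length two, and to follow the effect on an equilibrium stress. It adapts the use of envelopes of unit circles in~\cite{ElekesSimonovitsSzabo}. Valuations have been applied to flexible frameworks in~\cite{ConnellySabitovWalz, GraseggerLegerskySchicho}.

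We need some plane geometry over arbitrary fields of characteristic zero. We write $D(q,q')$ for the squared distance and $[e,e']$ for the determinant of two vectors. A \defn{circle} is a conic $D(\cdot,q) = 1$ or $D(\cdot,q) = 4$. Two unit vectors are parallel only if they are equal or opposite. Moreover:
\begin{enumerate}[(C1)]
\item If $D := D(q,q') \ne 0$, the points at unit distance from $q$ and $q'$ are
\[
\frac{q+q'}{2} \pm \frac{1}{2}\sqrt{\frac{4-D}{D}} \, (q'-q)^\perp.
\]
\item Let $F$ be algebraically closed, and let $x \notin F^2$ be a point over an extension of $F$ lying on a circle with center in $F^2$. Since circles are irreducible, $x$ lies on no other circle with center in~$F^2$, and $D(x,q) \ne 0$ for all $q \in F^2$.
\end{enumerate}

Let $k \subset \C$ be the algebraic closure of the field generated by the coordinates of $N-R$, and let $L := k(R)$. The four \defn{branch vertices} of $R$ are joined by six paths, the \defn{threads}. Each \defn{inner vertex}~$x$ of a thread has one neighbor $x^\circ \in k^2$ outside~$R$. By the girth assumption, $x^\circ \ne x'^\circ$ whenever two inner vertices $x,x'$ are adjacent to the same branch vertex. All inner vertices of a thread are algebraic over $k(x)$, for any vertex $x$ of this thread, ends included.

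Let $Y$ consist of a branch vertex $g$ and the inner vertices of its three threads, and let $Z$ be the cycle $R-Y$. Then $Y$ is algebraic over $k(g)$. For any $x \in Z$, the cycle $Z$ is algebraic over $k(Y,x)$, and $x$ lies on a circle defined over $k(Y)$. Hence $L$ has transcendence degree exactly $3$ over~$k$, the coordinates of $g$ are algebraically independent over $k$, and no vertex of $Z$ is algebraic over~$k(Y)$. It follows that
\begin{equation}
\label{eq:bracket}
[x'-x, x^\circ-x] \ne 0 \quad \text{for each inner vertex $x$ and each neighbor $x' \in R$ of $x$.}
\end{equation}
Indeed, choose $g$ so that $Z$ contains the edge $xx'$. If the determinant vanished, then $x'$ would be at distance two from $x^\circ$ and at distance one from its own neighbor outside $Z$, contradicting~(C2).

Since $R$ has no $4$-cycle, two threads with a common end both have inner vertices. We label the branch vertices $g,h_1,h_2,h_3$ so that these threads are $gh_1$ and $h_1h_2$, and we keep $Y$ and $Z$ as above. Let $b_i$ be the neighbor of $h_i$ in $Y$, and set $h_i^\circ := b_i$. Let $a$ be the neighbor of $g$ on the thread~$gh_1$. We now proceed in three steps.

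\begin{enumerate}[(i)]
\item \emph{A valuation.} Write $h_1-b_1 = \big(\frac{t+1/t}{2}, \frac{t-1/t}{2i}\big)$ with $t \in L$. Then $k(g,t)$ is a field of rational functions in three variables. Consider its valuation defined by the irreducible polynomial $D(g,a^\circ)-4$, and extend it to $L$. A point $x$ is \defn{finite} if its coordinates lie in the valuation ring, and we then denote its residue by~$\bar x$. Let $k'$ be the algebraic closure of $k(\bar g)$. Thus $\bar g \notin k^2$ lies on the circle of radius two around $a^\circ$, and $\bar t$ is transcendental over $k'$. By~(C1), a point at unit distance from two finite points $q,q'$ with $D(\bar q,\bar q') \ne 0$ is finite, and its residue is algebraic over $k(\bar q, \bar q')$. Recall also that if some elements have algebraically independent residues over $k$, then the valuation is trivial on everything algebraic over $k$ and these elements. In particular, if one inner vertex of a thread has its residue outside $k^2$, then the residue map is injective on the field generated over $k$ by all inner vertices of this thread.

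By~(C2) for $\bar g$, each inner vertex adjacent to $g$ is finite and has its residue outside $k^2$. Therefore all vertices of $Y$ are finite, with residues in $k'^2$ but not in $k^2$. The point $\bar b_i$ lies on the unit circle around $b_i^\circ$, or on a circle of radius two if $b_i = g$. So~(C2) gives
\begin{equation}
\label{eq:pins}
D(\bar b_i, x^\circ) \notin \{0,1\} \quad \text{for each inner vertex $x \in Z$ adjacent to $h_i$.}
\end{equation}

\item \emph{The residue of the cycle $Z$.} Say that $x \in Z$ \defn{moves} if it is finite and $\bar x \notin k'^2$. For instance, $h_1$ moves. Assume that $x$ moves, and let $x'$ be a neighbor of $x$ on $Z$. By~(C2) over $k'$, the point $x'$ is finite, and either it moves or $\bar x' = \bar x^\circ$. The latter is impossible if both $x$ and $x'$ are inner vertices, since $x' \ne x^\circ$ and the residue map is injective on their thread. It is also impossible if exactly one of them is an inner vertex, since $D(\bar x^\circ, \bar x'^\circ) = 1$ would contradict~\eqref{eq:pins}. Consequently, all vertices of $Z$ are finite, and they all move, except possibly $h_3$ when it is adjacent to both $h_1$ and $h_2$.

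Observe also that $\bar b_1$ is algebraic over $k(\bar h_1)$, being at unit distance from $\bar h_1$ and $b_1^\circ$. Thus $k(\bar h_1)$ has transcendence degree $2$ over $k$, and the valuation is trivial on all elements algebraic over $k(h_1)$.

Let $c$ be the neighbor of $h_1$ on the thread $h_1h_2$, and let $x$ be its other neighbor on $Z$. We claim that
\begin{equation}
\label{eq:corner}
[\bar c-\bar h_1, \bar x-\bar h_1] \ne 0.
\end{equation}
We can write $D := D(\bar h_1,c^\circ) = (\bar t-\zeta)(1/\bar t-\zeta')$, where $\zeta,\zeta' \in k'$ and $\zeta\zeta' = D(\bar b_1,c^\circ)$. By~\eqref{eq:pins}, $D$ has a simple zero at $\bar t = \zeta$. By~(C1), $\bar c$ thus has a conjugate $\bar c^*$ over $k'(\bar t\,)$, with $D(\bar c, \bar c^*) = 4-D \ne 0$. A point defined over $k'(\bar t\,)$ at unit distance from $\bar c$ is also at unit distance from $\bar c^*$, so it is $\bar h_1$ or $c^\circ$. If~\eqref{eq:corner} fails, then $\bar c = \bar x$ or $\bar c = 2\bar h_1-\bar x$, and $\bar x^\circ$ or $2\bar h_1-\bar x^\circ$ is such a point. Since $h_1$ moves, this forces $\bar x^\circ = c^\circ$. But either $x$ is an inner vertex and $x^\circ \ne c^\circ$, or $x = h_3$ and $\bar x^\circ = \bar b_3 \notin k^2$. This proves~\eqref{eq:corner}.

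\item \emph{A stress.} Each $k$-derivation $\partial$ of $L$ satisfies $(x-x')\cdot(\partial x-\partial x') = 0$ for the $2|R|-2$ edges $xx'$ meeting $R$. This linear system in the $2|R|$ coordinates of $(\partial x)_{x \in R}$ has three independent solutions, so its equations are dependent. We obtain $\sigma_{xx'} = \sigma_{x'x} \in L$, not all zero, such that
\[
\sum_{x' \text{ adjacent to } x} \sigma_{xx'} \, (x'-x) = 0 \quad \text{for all } x \in R.
\]
These equations show that $\sigma$ cannot vanish on all edges of $R$. We scale $\sigma$ so that its minimum valuation on the edges of $R$ is zero, and we call an edge of $R$ \defn{small} if its valuation is positive. If two edges at a branch vertex are small, then so is the third one. Moreover, if $x \in R$ has neighbors $x^-,x^+ \in R$ and a third neighbor $y$, then
\begin{equation}
\label{eq:transfer}
\sigma_{xx^+} \, [x^+-x, y-x] = -\sigma_{xx^-} \, [x^--x, y-x].
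\end{equation}

By~(C1), $\bar a$ is the midpoint of $\bar g$ and $a^\circ$. Hence the right side of~\eqref{eq:transfer} has positive valuation for $x = a$, $x^- = g$ and $y = a^\circ$. As we walk from $a$ to $h_1$, the determinants on the left side are units, because they are non-zero by~\eqref{eq:bracket} and algebraic over $k(h_1)$. So all edges between $a$ and $h_1$ are small. By~\eqref{eq:corner}, both edges of $Z$ at $h_1$ are then small.

Next we walk around $Z$, from $h_1$ through $h_3$ to $h_2$ and back to $h_1$. For each edge $xx^+$ after the first one, $x^+$ moves. By~(C2), $\bar x^+$ is neither equal to $\bar x^\circ$ nor at distance two from it, so $[x^+-x,x^\circ-x]$ is a unit. Thus all edges of $Z$ are small, and so are $h_2b_2$ and $h_3b_3$.

Finally we walk from $h_2$ and from $h_3$ to $g$. At an inner vertex $x$, the determinant $[x^+-x,x^\circ-x]$ is again a unit. If $x^+$ is an inner vertex, this follows from~\eqref{eq:bracket} and step~(i). If $x^+ = g$, it holds because $x^\circ \ne a^\circ$, so that $D(\bar g,x^\circ) \notin \{0,4\}$ by~(C2). Hence two edges at $g$ are small, and so is $ga$. All edges of $R$ are now small, which contradicts our scaling.
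\end{enumerate}

\begin{result}
\label{res:K4}
Consider an injective realization of a graph $N$, and a set $R$ of vertices of degree three inducing a subdivision of $K_4$. If the edges meeting $R$ form a graph of girth at least five, then $\tau(N) \le \tau(N-R)+2$.
\end{result}

\paragraph{Unwanted unit distances}
Let $H$ be a subcubic graph of girth at least five, no component of which is the Petersen graph. Consider an injective realization with $\tau(H) \ge \delta(H)$, and suppose that two non-adjacent vertices $u,v$ are at distance one. We show that this contradicts Result~\ref{res:K4}.

Let $N$ be a minimal subgraph of $H+uv$ with $\tau(N) > \delta(N)$. By minimality, $N$ has minimum degree at least three. If $N$ does not contain the edge $uv$, we rename $u,v$ to be the ends of any edge of $N$. In both cases, all edges of $N$ other than $uv$ belong to $H$, and all vertices of $N$ other than $u,v$ have degree three.

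Let $W$ consist of $u$, $v$, and their common neighbor in $N$ if there is one. Let $M$ be a component of the non-empty graph $N-W$. By the girth assumption, each vertex of $M$ has at most one neighbor in $W$, and we call it \defn{attached} if it has one. Two attached vertices at distance at most two in $M$ have different neighbors in $W$. There are at most six attached vertices if $|W| = 2$, and at most five if $|W| = 3$. Assume that $M$ contains no subdivision of $K_4$. There are three possibilities.
\begin{enumerate}[(i)]
\item $M$ is a cycle. Three consecutive vertices force $|W| = 3$. Then $M$ is a pentagon, whose vertices would need five different neighbors in $W$.
\item $M$ consists of three paths with the same two ends, having $m_1 \le m_2 \le m_3$ inner vertices, where $m_1+m_2 \ge 3$. Either $m_1 \ge 1$ or $m_2 \ge 3$, so three attached vertices are pairwise at distance at most two. Hence $|W| = 3$ and $(m_1,m_2,m_3) = (1,2,2)$. Then $M \cup W$ is a cubic component of $H$ with ten vertices and girth five. This is the Petersen graph, which we excluded.
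\item Otherwise, suppressing the attached vertices gives a cubic multigraph different from the triple edge. It has two vertex-disjoint cycles of length at most two. This is clear if it has two vertices. If it has at least four, its underlying simple graph is a spanning subgraph of a graph built by gluing triangles successively along edges~\cite[Section~7.3]{Diestel}, and so has two non-adjacent vertices of degree at most two. Each of them lies on a loop or a double edge, and these two cycles are disjoint because all degrees are three. Each of the two corresponding cycles of $M$ has at least three attached vertices. It has exactly three only if it is a pentagon, which forces $|W| = 3$. So there are at least eight attached vertices if $|W| = 2$, and at least six if $|W| = 3$. Both are too many.
\end{enumerate}

Therefore $M$ contains a subdivision of $K_4$. One with the fewest vertices is induced, by the following standard argument. A chord $xx'$ would join two inner vertices. If they lie on the same thread, the chord shortens it. If their threads have a common end $g$, then one of the paths from $g$ to $x$ or $x'$ has inner vertices by the girth assumption, and we can delete them. If their threads are disjoint, the chord creates a subdivision of $K_{3,3}$, and we can delete the inner vertices of one of its subdivided edges. Each case leaves a smaller subdivision of $K_4$.

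Let $R$ be this induced subdivision. Since $2|R|-2$ edges of $N$ meet $R$, the minimality of $N$ gives
\[
\tau(N) \ge \delta(N)+1 = \delta(N-R)+3 \ge \tau(N-R)+3,
\]
contradicting Result~\ref{res:K4}. We have proved the following statement.

\begin{result}
\label{res:faithful}
Let $H$ be a subcubic graph of girth at least five with no Petersen component. Every injective realization of $H$ with $\tau(H) \ge \delta(H)$ is faithful.
\end{result}

Along a construction sequence, injectivity comes for free. Assume that no joint has coinciding parents and that $\tau(H) = \delta(H)$. Then $\tau = \delta$ for each initial segment, so a source or a crank is not algebraic over the earlier vertices and coincides with none of them. If the earlier vertices are realized faithfully, a joint cannot coincide with one of them either: that vertex would be adjacent to both parents and close a $4$-cycle. A graph with a construction sequence has no Petersen component, so induction and Result~\ref{res:faithful} give the next statement.

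\begin{result}
\label{res:sequence}
Let $H$ be a subcubic graph of girth at least five with a construction sequence. Every realization with $\tau(H) = \delta(H)$ in which no joint has coinciding parents is faithful.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Subcubic graphs}
\label{sec:subcubic}

To apply these results, we need realizations with real coordinates, while two unit circles may fail to meet. We call a realization \defn{transversal} for a construction sequence if the distance between the parents of each joint lies strictly between $0$ and $2$. The nearby realizations then form an analytic manifold of dimension $\delta(H)$, parametrized by the positions of the sources and the directions from the cranks to their parents. Almost every point of an analytic manifold of dimension $d$ has coordinates of transcendence degree at least $d$. By Result~\ref{res:sequence}, a transversal realization of a subcubic graph of girth at least five can thus be perturbed into a faithful one, however degenerate it is. The idea of starting from a placement with many coincidences also appears in~\cite{ODonnell}.

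\paragraph{Realizations near a triangle}
From now on we identify the plane with $\C$, and we set $\omega := e^{i\pi/3}$. Let $H$ be a subcubic graph of girth at least five, and call \defn{terminals} its vertices of degree less than three. Let $A$ be either empty or a pair of non-adjacent vertices with no common neighbor. We assume that each component of $H-A$ contains a terminal. We look for a transversal realization with $A$ at the origin and all terminals close to $\{0,1,\omega\}$.

We first choose the construction sequence. Add a vertex $\infty$, joined to each terminal by as many edges as needed to raise its degree to three. The sequence starts with $A$. Let $U$ be the multigraph induced by $\infty$ and the vertices not yet listed. It is initially connected, and we keep it so. As long as $U \ne \{\infty\}$, it has a block $B$ and a vertex $c \in B$ such that $B-c$ contains neither $\infty$ nor a cut vertex of $U$, and $c$ is either $\infty$ or a cut vertex.
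\begin{enumerate}[(i)]
\item If a vertex of $B-c$ has degree three or one in $U$, we list it. It is a source or a joint.
\item Otherwise, $B$ is a cycle, and each vertex of the path $B-c$ has exactly one listed neighbor. We list one vertex of this path as a crank, choosing it adjacent to a source outside $A$ if possible. We then list the rest of the path as joints, moving away from the crank in both directions. If $c \ne \infty$, it now has degree one in $U$, and we list it as a joint.
\end{enumerate}

We now choose the positions. Fix $0 < \varepsilon < 1/4$, let $I$ be the arc of unit complex numbers at distance less than $\varepsilon$ from $1$, and let $P := I \cup \omega I$. Distinct elements of $P$ are not parallel, and for each $\alpha \in P$, one of $\omega^{\pm 1}\alpha$ lies in $P$. A joint has two candidate positions and only one further edge. We can therefore postpone the choice between its candidates until its later neighbor is listed. We ensure that each vertex has one of two types:
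\begin{itemize}
\item \emph{Type one}: a source or a crank placed in $P$, or a joint whose candidates are two non-parallel unit vectors $\alpha,\alpha'$ with $\alpha \in P$.
\item \emph{Type zero}: a vertex of $A$, placed at $0$, or a joint whose candidates are $0$ and $\alpha+\alpha'$, for two non-parallel unit vectors $\alpha,\alpha'$ with $\alpha \in P$.
\end{itemize}
The sources outside $A$ are placed at distinct points of $I$. If the parent of a crank has type zero, we place this parent at $0$ and the crank at $\omega$. If it has type one, we place it at some $\alpha \in P$ and the crank at $\omega^{\pm 1}\alpha \in P$. For a joint, there are three cases.
\begin{enumerate}[(a)]
\item Its parents have different types. We place them at $0$ and at $\alpha \in P$. Its candidates are $\omega^{\pm 1}\alpha$, so it has type one.
\item Both parents have type zero. They are not both in $A$, so we can place them at $0$ and at $\alpha+\alpha'$. Its candidates are $\alpha$ and $\alpha'$, so it has type one.
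\item Both parents have type one. We can place them at non-parallel unit vectors $\alpha \in P$ and~$\alpha'$. This is clear if one of them is a joint or if both are sources. By rule~(ii), the only other possibility is a crank and a source, and the parent of this crank is then itself a source outside~$A$. So the crank lies in $\omega I$ and the source in $I$. The candidates of the joint are $0$ and $\alpha+\alpha'$, so it has type zero.
\end{enumerate}
In each case, the distance between the parents lies strictly between $0$ and $2$. At the end, we place each joint adjacent to $\infty$ at a candidate in $P \cup \{0\}$.

\begin{result}
\label{res:triangle}
For $H$ and $A$ as above and any $\varepsilon > 0$, there is a construction sequence of $H$ starting with $A$, and a transversal realization which sends $A$ to $0$ and every terminal to a point at distance less than $\varepsilon$ from $\{0,1,\omega\}$.
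\end{result}

Taking $A = \varnothing$, we obtain a faithful realization of each connected subcubic graph of girth at least five which is not cubic.

\paragraph{Small edge cuts}
Let $G$ be a connected cubic graph of girth at least five which is not $3$-connected. Vertex and edge connectivity agree for cubic graphs, so deleting one or two edges splits $G$ into two connected graphs $G_1$ and $G_2$. Each of them has a faithful transversal realization with its terminals close to $\{0,1,\omega\}$.

If the cut is a single edge, we translate $G_2$ to give this edge unit length. We can then translate $G_2$ along a circle, and all its vertices move.

If $G$ has no bridge, the cut consists of two disjoint edges $p_1p_2$ and $q_1q_2$ with $p_i,q_i \in G_i$. As $0 < |p_i-q_i| < 2$, we can move $G_2$ rigidly so that these edges are the unit legs of an isosceles trapezoid of positive height. We can then flex this quadrilateral, keeping $G_1$ fixed and carrying $G_2$ along. Again all vertices of $G_2$ move, since a fixed one would be the center of both arcs described by $p_2$ and $q_2$, whereas $p_1 \ne q_1$.

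In both cases, the lengths of the edges of the cut have independent differentials with respect to the rigid motions of $G_2$. The nearby realizations of $G$ thus form a connected analytic manifold of dimension $\delta(G)$, on which no two vertices coincide identically. Almost every point of this manifold is injective with $\tau(G) \ge \delta(G)$, hence faithful by Result~\ref{res:faithful}.

\begin{result}
\label{res:cuts}
A connected subcubic graph of girth at least five which is not a $3$-connected cubic graph has a faithful realization.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cubic graphs and $(n_3)$ configurations}
\label{sec:cubic}

The Petersen graph has a well-known realization on the ten points $e^{2\pi ij/5}/(2\sin\frac{\pi}{5})$ and $ie^{2\pi ij/5}/(2\sin\frac{2\pi}{5})$. The squares of the two radii add up to one, so an outer and an inner point are at distance one only when they are orthogonal, that is, when they have the same index $j$. Within each orbit, the unit distances are the sides of the outer pentagon and of the inner pentagram. This realization is thus faithful.

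In this section, $G$ is any other $3$-connected cubic graph of girth at least five. We denote its number of vertices by $2n$, so that $\delta(G) = n$. Since $G$ has no construction sequence, one edge must be obtained differently. We get it by letting two sources coincide, and we then show that a perturbation separates all vertices.

\paragraph{A peripheral cycle}
By a theorem of W.~T.~Tutte~\cite{Tutte}, every $3$-connected graph has an induced cycle whose deletion leaves a connected graph. Let $C = x_0x_1 \dots x_{\ell-1}$ be a shortest such cycle in~$G$, let $Q := G-C$, and let $y_j \in Q$ be the third neighbor of $x_j$. We call the $y_j$ the \defn{pins}. We have
\[
\delta(Q) = n \qquad\text{and}\qquad \beta(Q) = n-\ell+1.
\]
The pins are distinct. Indeed, a vertex with three neighbors on $C$ would be all of $Q$, giving $G = K_4$. A vertex $y$ with two neighbors on $C$ would be a leaf of $Q$, and would cut $C$ into two arcs of length at least three. Then $y$ and one arc would form a shorter induced cycle, whose complement is connected because the inner vertices of the other arc have their pins in $Q-y$.

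We set $f := y_0$, and we denote by $a,a'$ its two neighbors in $Q$. Since $f$ is a leaf of the connected graph $G-\{a,a'\}$, each component of $Q-\{f,a,a'\}$ contains a pin. Result~\ref{res:triangle} therefore applies to $H = Q-f$ and $A = \{a,a'\}$.

\paragraph{The last edge}
We extend the construction sequence of $Q-f$ by the crank $x_1$, the joints $x_2, \dots, x_{\ell-1}, x_0$, and finally the joint $f$ with parents $x_0$ and $a$. This is a construction sequence of $G$ minus the edge $fa'$. Since $a$ and $a'$ are both at the origin, this edge automatically has unit length.

To see that these steps can be made transversal, let $\varepsilon$ tend to $0$ along a sequence for which each pin $y_j$ with $j \ge 1$ converges to a point $\eta_j \in \{0,1,\omega\}$. We first work with these limit positions. Let $t$ be a unit complex number with $t^6 \ne 1$. For $1 \le j \le \ell-1$, we place $x_j$ at $\eta_j+t_j$, where
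\[
t_1 := t, \qquad t_{j+1} := t_j \;\text{ if } \eta_{j+1} \ne \eta_j, \qquad t_{j+1} := \omega^{\pm 1}t_j \;\text{ if } \eta_{j+1} = \eta_j.
\]
Each non-zero difference of two $\eta_j$ is a sixth root of unity, so all these steps are transversal. If the second rule with $\omega^{\pm 1}$ is used $s$ times, then $t_{\ell-1} = \omega^m t$, where the signs let us choose any $m \equiv s \pmod 2$ with $|m| \le s$. We place $x_0$ as follows.
\begin{enumerate}[(a)]
\item If $\eta_1 \ne \eta_{\ell-1}$, we take $m \in \{0,1\}$, so that $0 < |x_1-x_{\ell-1}| < 2$. We restrict $t$ to an arc where $|x_1| \le 1$. At least one candidate for $x_0$ differs from $2x_1$ and thus satisfies $|x_0| < 2$. It is not constant in $t$, since it would then be equal to both $\eta_1$ and $\eta_{\ell-1}$.
\item If $\eta_1 = \eta_{\ell-1}$ and $s > 0$, we take $m \in \{1,2\}$ and $x_0 := \eta_1+(1+\omega^m)t$.
\item If $\eta_1 = \eta_{\ell-1}$ and $s = 0$, we move $x_{\ell-1}$ to its other candidate, which is the constant $\eta_{\ell-2}$, and we take $x_0 := \eta_{\ell-2}+t$.
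\end{enumerate}
In all cases this step is transversal, and we can fix $t$ so that $0 < |x_0| < 2$ and $x_0$ has a non-zero velocity as $t$ varies. The two candidates for $f$ give non-parallel vectors $x_0-f$. We choose one for which $x_0-f$ is not orthogonal to this velocity, so that $f$ also has a non-zero velocity.

These conditions are open, so they persist with the actual pins when $\varepsilon$ is small. We obtain a realization $p_0$ of $G$ which is transversal for $G$ minus $fa'$. Varying $t$ fixes $Q-f$, and gives a non-zero velocity to $f$ and to every $x_j$, except possibly $x_{\ell-1}$ in case~(c).

\begin{example}
The Heawood graph consists of a hexagon $x_0 \dots x_5$, its pins with the edges $y_0y_3$, $y_1y_4$, $y_2y_5$, a vertex $u$ adjacent to $y_0,y_2,y_4$, and a vertex $v$ adjacent to $y_1,y_3,y_5$. With $a = y_3$ and $a' = u$, we obtain the following sequence, where sources and cranks are boxed.
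\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccccccccccccc}
vertex & $\boxed{y_3}$ & $\boxed{u}$ & $\boxed{y_1}$ & $y_4$ & $v$ & $\boxed{y_2}$ & $y_5$ & $\boxed{x_1}$ & $x_2$ & $x_3$ & $x_4$ & $x_5$ & $x_0$ & $y_0$ \\
\hline
position & $0$ & $0$ & $1$ & $\omega$ & $\omega^{-1}$ & $\omega$ & $0$ & $1+t$ & $\omega+t$ & $t$ & $\omega+t$ & $t$ & $\omega+t$ & $t$
\end{tabular}
\end{center}
All $21$ edges have unit length, but the $14$ vertices occupy only $7$ points.
\end{example}

The realizations of $G$ minus $fa'$ near $p_0$ have $n+1$ parameters, among which are the coordinates of $a$ and $a'$. At $p_0$, the function $|f-a'|^2-|f-a|^2$ has the non-zero differential $2f \cdot (da-da')$, where the dot is the scalar product. The realizations of $G$ near $p_0$ thus form a connected analytic manifold $X$ of dimension $n$, which contains the curve obtained by varying $t$. A tangent vector at $p_0$ which fixes $Q-f$ is tangent to this curve, so it moves $f$ unless it is zero. Restriction to $Q$ is therefore an immersion of $X$ at $p_0$. Moreover, the realizations in which $a$ and $a'$ coincide form a set of dimension $n-1$. Hence almost every $p \in X$ near $p_0$ has the following properties:
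\begin{itemize}
\item $\tau(Q) \ge n$, and $a$ does not coincide with $a'$;
\item no $x_j$ coincides with a vertex of $Q-f$, except possibly $x_{\ell-1}$ in case~(c).
\end{itemize}
We fix such a $p$. Taking $\varepsilon$ small and $p$ close to $p_0$, we also ensure that vertices of $C \cup \{f,a,a'\}$ with different limit positions do not coincide. Listing $f$ after $Q-f$, we see from Results~\ref{res:count}\,(i) and~\ref{res:sequence} that $p$ is faithful on $Q$.

\paragraph{Separating the vertices}
We finally prove that $p$ is injective. As $\tau(G) \ge \tau(Q) = n$, it suffices to show that any coincidence implies $\tau(G) \le n-1$ or $\tau(Q) \le n-1$.

Let $J$ be the set of indices $j$ such that $x_j$ coincides with a vertex of $Q$. This vertex is adjacent to $y_j$ because $p$ is faithful on $Q$. For the same reason, $x_{j \pm 1}$ never coincides with $y_j$, since consecutive pins are not adjacent. Each $j \in J$ is thus of one of two kinds:
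\begin{itemize}
\item $x_j$ coincides with $f$, the pin $y_j$ is $a$ or $a'$, and $2 \le j \le \ell-2$;
\item $j = \ell-1$, we are in case~(c), and $x_j$ coincides with a vertex of $Q-f$.
\end{itemize}
Call a vertex \defn{folded} if two of its neighbors coincide. The folded vertices are the pins $y_j$ with $j \in J$, and the vertices $x_i$ for which $x_{i-1}$ coincides with $x_{i+1}$. No vertex has three coinciding neighbors. In Result~\ref{res:count}\,(iii), a vertex can therefore be defective only if it is folded, it is not last, and its two coinciding neighbors both precede it. We also apply Result~\ref{res:count}\,(ii) to the \defn{image} of a subgraph, obtained by identifying coinciding vertices and merging parallel edges.

We start with an observation. Assume that $J \subseteq \{j\}$ for some index $j$. If we order $R = Q \cup \{x_j\}$ with $x_j$ last, then no vertex is defective, and $n \le \tau(C-x_j)+\beta(Q)$. This gives
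\begin{equation}
\label{eq:path}
\tau(C-x_j) \ge \ell-1.
\end{equation}
It follows that $x_j$ is not folded. Otherwise, the image of $C-x_j$ would be that of a closed walk of length $\ell-2$. It would either contain a cycle and have at most $\ell-2$ vertices, or be a tree with at most $\ell/2$ vertices, where $\ell \ge 6$ is even. In both cases $\tau(C-x_j) \le \ell-2$. We now distinguish four cases.

\begin{enumerate}[(i)]
\item \emph{$J$ is empty.} By the observation, no vertex of $C$ is folded. If two vertices of $C$ coincide, let $x_j$ be a third one. The image of $C-x_j$ has at most $\ell-2$ vertices, and it contains a cycle because the walk repeats a point without backtracking. This contradicts~\eqref{eq:path}. Hence $p$ is injective. We show that the other cases do not occur.

\item \emph{$J = \{j\}$.} Let $w \in Q$ coincide with $x_j$. Let $Q_1$ be the component of $Q-w$ containing $y_j$, and let $e \in \{1,2,3\}$ be the number of edges between $w$ and $Q_1$. The set $Q_1-y_j$ is non-empty, so at least three edges of $G$ leave it. One goes to $y_j$ and $e-1$ go to $w$, so it contains at least $3-e$ pins.

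Assume first that it contains a pin $y_i$ such that $x_i$ is not folded. We explore $R = G-\{x_j,w\}$ as follows: first $Q_1$ from $y_j$, then the path $C-x_j$ from $x_i$, then each other component of $Q-w$ from one of its pins. Such a pin exists since $w$ is not a cut vertex of $G$. In the reverse order, $y_j$ is last and each folded vertex of $C-x_j$ has a later neighbor on $C$. No vertex is defective, and $\tau(G) \le 2+\beta(R) = n-1$.

Otherwise, at least $3-e$ vertices of $C$ are folded, so the image of $C$ has at most $\ell-3+e$ vertices. It contains a cycle, since the point $w$ is visited exactly once and $x_j$ is not folded. Thus $\tau(C \cup \{w\}) \le \ell-3+e$. We now apply Result~\ref{res:count}\,(iii) to each component of $Q-w$, with $y_j$ last in $Q_1$. There are at most $\deg_Q(w)-e+1$ components, so their values of $\beta$ add up to at most $\beta(Q)+1-e$. Again $\tau(G) \le \ell-2+\beta(Q) = n-1$.

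\item \emph{$J$ contains indices of both kinds.} We are in case~(c). Let $j$ be the largest index such that $x_j$ coincides with $f$, and let $w \in Q-f$ coincide with $x_{\ell-1}$. As $\eta_j = 0$, the limit position of both $x_j$ and $f$ is $t$. It is at distance one from the limit position $\eta_{\ell-2}+t$ of $x_0$, so $\eta_{\ell-2} \ne 0$. Hence $j \le \ell-3$ and $w \notin \{a,a'\}$. Let $Q' := Q-\{f,y_j\}$. Starting from $w \in Q'$, the vertices $x_{\ell-2}, \dots, x_{j+1}$ are successively algebraic over the coordinates of $Q'$. So is $f$, which is at unit distance from $x_{j+1}$ and from the vertex of $\{a,a'\}$ other than $y_j$; these two points differ since $j+1 \notin J$. Finally, so is $y_j$, which has two neighbors in $Q$. Thus $\tau(Q) = \tau(Q') \le \delta(Q') = n-1$.

\item \emph{$J$ consists of two indices of the first kind.} Let $\Gamma$ be the image of $C$ together with the edge $fx_0$. We claim that $\tau(\Gamma) \le \ell-2$. If $\Gamma$ has $\ell-1$ vertices, then the image of $C$ contains a cycle and does not contain the edge $fx_0$, so $\beta(\Gamma) \ge 2$ and the claim holds. It also holds if $\Gamma$ has at most $\ell-2$ vertices and contains a cycle. If $\Gamma$ is a tree, then $\ell$ is even and $\tau(\Gamma) \le \ell/2+2$, which suffices for $\ell \ge 8$. For $\ell = 6$, we have $J = \{2,4\}$, and $\Gamma$ contains the triangle $fx_0x_1$. This proves the claim.

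If $Q-f$ is connected, then $\beta(Q-f) = \beta(Q)-1$, and only $a'$ can be defective when $a$ is last. Otherwise, we order its two components with $a$ and $a'$ last. Then no vertex is defective, and their values of $\beta$ add up to $\beta(Q)$. In both situations, $\tau(G) \le \ell-2+\beta(Q) = n-1$.
\end{enumerate}

\medskip
The realization $p$ is therefore injective, and it is faithful by Result~\ref{res:faithful}. Together with Result~\ref{res:cuts} and the Petersen graph, this covers all connected graphs. Placing the components of a disconnected graph far apart, we reach the announced statement.

\begin{result}
Every graph of maximum degree at most three and girth at least five has a faithful unit-distance realization in the plane. In particular, every combinatorial $(n_3)$ configuration is realized by $n$ distinct points and $n$ distinct unit circles with exactly the prescribed incidences.
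\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
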